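\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}^{g+}_T}

\title{A short proof of monotonicity in the volatility\\
for a two-dimensional optimal stopping problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,Y)$ be a strong Markov process with $dX=a(X)Y\,dB$. Assing, Jacka and
Ocejo showed that $v(x,y)=\sup_\tau E_{x,y}[e^{-q\tau}g(X_\tau)]$ increases
with $y$ when $Y$ is a skip-free Markov chain or a diffusion, provided one
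never needs to stop where the measurable function $g$ is negative. We obtain
both theorems, under weaker hypotheses, from one short argument. After a
time-change, two copies of the volatility are sampled independently given the
path of the first component, and stopping times pass from one copy to the
other through their conditional quantiles. The argument uses neither optimal
stopping theory nor a stochastic differential equation for $Y$.
\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 60G40; secondary 91G20.\\
\emph{Key words.} Optimal stopping, stochastic volatility, time-change,
conditionally independent coupling, randomized stopping time.

\section{Introduction}

Let $(X,Y)$ be a strong Markov process in $\R\times\cS$,
$\cS\subseteq(0,\infty)$, which starts from $(x,y)$ under $P_{x,y}$ and obeys
\begin{equation}\label{sde}
dX=a(X)Y\,dB
\end{equation}
for a measurable function $a$ and a Brownian motion $B$. One may think of $X$
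as a discounted price and of $Y$ as its volatility. Given $q>0$,
$T\in[0,\infty]$ and a measurable function $g\colon\R\to\R$, put
\begin{equation}\label{value}
v(x,y)=\sup_{0\le\tau\le T}E_{x,y}\bigl[e^{-q\tau}g(X_\tau)\bigr].
\end{equation}
Here $\tau$ runs through the finite stopping times of the filtration of
$(X,Y)$, augmented in the usual way, as in the Appendix of \cite{AJO}. We take
the supremum of $e^{-qt}|g(X_t)|$ over finite $t\le T$ to be integrable under
each $P_{x,y}$. This serves only to give the expectations in \eqref{value} a
meaning.

Write $\cK$ for the set of those $\tau$ in \eqref{value} with
$g(X_\tau)\ge0$. The main result of Assing, Jacka and Ocejo
(\cite{AJO}, Theorems 2.5 and 3.5) says that, for fixed $(x,y)$, the condition
\begin{equation}\label{pos}
v(x,y)=\sup_{\tau\in\cK}E_{x,y}\bigl[e^{-q\tau}g(X_\tau)\bigr],
\end{equation}
which is automatic if $g\ge0$, implies
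\begin{equation}\label{mono}
v(x,y)\le v(x,y')\qquad\text{for all }y'\in\cS\text{ with }y'\ge y.
\end{equation}
They prove it for two classes of models, under assumptions recalled in
Sections \ref{chain} and \ref{diff}:
\begin{itemize}
\item \emph{Regime-switching}: $\cS$ is finite, and $Y$ is a Markov chain,
independent of $B$, which is skip-free, that is, jumps only between
neighboring states.
\item \emph{Diffusion}: for measurable $\eta,\theta$ and a Brownian motion
$B^Y$ whose correlation with $B$ is a constant $\delta\in[-1,1]$,
\begin{equation}\label{vol}
dY=\eta(Y)\,dB^Y+\theta(Y)\,dt.
\end{equation}
\end{itemize}
Our purpose is to give a simpler proof which covers both classes at once.

The idea in \cite{AJO}, which Hobson \cite{Hobson} had applied to European
options, is to run the model on the clock $\int Y^2dt$. Then $X$ becomes a
solution $G$ of $dG=a(G)\,dW$, and a larger volatility traverses the same path
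of $G$ in less real time. Most of the work goes into making this comparison
legitimate. The process $G$ and two ordered volatilities are built on a new
space, from a coupled $Q$-matrix for the first class and from strong solutions
for the second. The time-change is then undone, the resulting processes are
shown to solve the original equations, and their laws are identified by
uniqueness. Lastly, a general theorem on time-changed Markov processes and a
Snell envelope argument show that the extra information on the new space does
not raise the value.

We keep from \cite{AJO} the clock, the joining of the two volatilities when
they meet, and the resulting inequality between elapsed times. The steps just
listed are replaced by one observation. Since the law of $G$ does not depend
on $y$, the two \emph{given} models can be glued along $G$, and their laws are
then right by construction. For the same reason, the past of neither
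volatility helps to predict $G$. Hence a stopping time which watches both
models is a mixture of stopping times which watch only one
(Proposition~\ref{mix}). This one identity justifies both the joining and the
comparison of values.

The tools themselves are known. Gluing two laws along a common component is
the device of Yamada and Watanabe \cite{YW}, and switching paths at a meeting
time goes back to Doeblin; see \cite{Lindvall}. The property behind
Proposition~\ref{mix} is hypothesis (H) of Br\'emaud and Yor \cite{BY}. Its
use for transferring stopping times, by randomization or conditional
quantiles, is familiar in causal transport \cite{ABZ,BBBE,BL}. What we have
not found elsewhere is the gluing along $G$ and the proof of \eqref{mono}
which it yields.

Among related results, Ekstr\"om \cite{Ekstrom} compares American prices by
time-change when the volatility is a function of time and price. Jacka and
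Ocejo \cite{JO} carry the proof in \cite{AJO} over to more general chains and
to certain drifts. Touzi \cite{Touzi} and Lamberton and Terenzi \cite{LT}
obtain monotonicity by analytic methods, for convex payoffs.

Section~\ref{common} contains the argument. Its hypotheses are checked for the
two classes in Sections \ref{chain} and \ref{diff}, and a routine lemma is
proved in the Appendix. Section~\ref{option} records a by-product for the
Heston model. The continuity results of \cite{AJO} are not considered here.

\section{The common argument}\label{common}

All processes are right-continuous with left limits, and null sets are
discarded without comment. For a process $U$, let
$\cF^U_t=\sigma(U_r:r\le t)$, and call $\rho\in[0,\infty]$ a \emph{stopping
time of $U$} if $\{\rho<t\}\in\cF^U_t$ for all $t$. Up to null sets, these are
the stopping times of the augmented filtration (\cite{JS}, Lemma I.1.19). Each
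has the form $\rho=R(U)$ for a stopping time $R$ on path space: write
$\{\rho<s\}=\{U\in D_s\}$, with $D_s$ depending on the path up to $s$, and take
$R(w)=\inf\{s\in\Q_+:w\in D_s\}$.

We use the strong Markov property of $U=(X,Y)$ in the form
\begin{equation}\label{SM}
E\bigl[f(U_{\rho+\cdot});\,\rho<\infty\bigr]
=E\bigl[\hat f(U_\rho);\,\rho<\infty\bigr],
\qquad \hat f(x,y)=E_{x,y}[f(U)],
\end{equation}
for every starting point, every stopping time $\rho$ and every measurable
functional $f\ge0$. To recover the usual conditional form, take an event $H$
prior to $\rho$, meaning that $H\cap\{\rho<t\}\in\cF^U_t$ for all $t$, and
apply \eqref{SM} to the stopping time which equals $\rho$ on $H$ and $\infty$
elsewhere.

Our first two conditions are the following.
\begin{itemize}
\item[(A1)] Under each $P_{x,y}$, equation \eqref{sde} holds in some
filtration to which $(X,Y)$ is adapted, and $\int_0^\infty Y_t^2\,dt=\infty$
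a.s.
\item[(A2)] For each $x\in\R$, all weak solutions of $dG=a(G)\,dW$, $G_0=x$,
have the same law $\mu_x$.
\end{itemize}
Localizing at its exit times from bounded intervals, we see that $X$ is also a
local martingale in the filtration of $(X,Y)$. Martingales on the original
space refer to this filtration unless they are time-changed.

Define
\[
A_t=\int_0^tY_r^2\,dr,\qquad \Gamma=A^{-1},\qquad
V=(G,Z)=(X\circ\Gamma,\,Y\circ\Gamma).
\]
Both $A$ and $\Gamma$ are increasing homeomorphisms of $[0,\infty]$, and real
time can be read off from $Z$:
\begin{equation}\label{clock}
\Gamma_s=\int_0^{\Gamma_s}Y_t^{-2}\,dA_t=\int_0^sZ_r^{-2}\,dr.
\end{equation}
The next lemma is standard (for (i), compare \cite{AJO}, Lemma 2.3). A direct
proof is in the Appendix.

\begin{lemma}\label{tc}
\textup{(i)} If $\tau$ is a stopping time of $(X,Y)$, then $A_\tau$ is one of
$V$. If $\rho$ is a stopping time of $V$, then $\Gamma_\rho$ is one of
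$(X,Y)$.

\textup{(ii)} Identity \eqref{SM} holds for $U=V$.
\end{lemma}

\begin{lemma}\label{law}
The process $G$ has law $\mu_x$ under $P_{x,y}$, and also under any equivalent
probability measure for which $X$ is a local martingale.
\end{lemma}

\begin{proof}
Under any such measure $d\langle X\rangle=a(X)^2dA$. A finite continuous
time-change of a continuous local martingale is a continuous local martingale
with the time-changed bracket (\cite{RY}, Proposition V.1.5). So $G$ is one,
and $\langle G\rangle_s=\int_0^sa(G_r)^2dr$. Every continuous local martingale
with this bracket solves $dG=a(G)\,dW$ on an extension of the probability
space (\cite{IW}, Theorem II.7.1$'$). Now apply (A2).
\end{proof}

Fix $x\in\R$ and $y<y'$ in $\cS$. On a space with probability $\tilde P$,
sample a path $G$ from $\mu_x$. Given $G$, sample $Z$ and $Z'$ independently
from the regular conditional laws of $Z$ given $G$ under $P_{x,y}$ and under
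$P_{x,y'}$. By Lemma~\ref{law}, the pairs
\[
V=(G,Z)\qquad\text{and}\qquad V'=(G,Z')
\]
have the laws of $V$ under $P_{x,y}$ and $P_{x,y'}$, respectively. A stopping
time of $(G,Z,Z')$ will be called \emph{joint}.

\begin{proposition}\label{mix}
For every joint stopping time $\rho$ there are stopping times $\rho_u$,
$0<u<1$, of $V'$, measurable in $(u,\omega)$, such that
\begin{equation}\label{mixture}
\tilde E\bigl[\phi(\rho,V')\bigr]
=\int_0^1\tilde E\bigl[\phi(\rho_u,V')\bigr]\,du
\qquad\text{for all measurable }\phi\ge0.
\end{equation}
The same is true with $V$ in place of $V'$.
\end{proposition}

\begin{proof}
By Lemmas \ref{tc}(ii) and \ref{law}, the law of $G_{s+\cdot}$ given $\cF^V_s$
is $\mu_{G_s}$, which does not involve $Z$. So $\cF^V_s$ and $G$ are
conditionally independent given $\cF^G_s$. For $H\in\cF^V_s$ and
$H'\in\cF^{V'}_s$, the construction of $\tilde P$ therefore gives
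\[
\tilde P(H\cap H'\mid V')=I_{H'}\,\tilde P(H\mid G)
=I_{H'}\,\tilde P(H\mid\cF^G_s),
\]
which is $\cF^{V'}_s$-measurable. The events $H\cap H'$ form a $\pi$-system
generating $\cF^{G,Z,Z'}_s$. By the monotone class theorem,
$\tilde P(\rho<s\mid V')$ has an $\cF^{V'}_s$-measurable version
$F_s\in[0,1]$. Set
\[
\rho_u=\inf\{s\in\Q_+:F_s>u\}.
\]
With suprema taken over rational $s$, we have
$\{\rho_u<t\}=\{\sup_{s<t}F_s>u\}\in\cF^{V'}_t$ and
\[
\int_0^1I(\rho_u<t)\,du=\sup_{s<t}F_s=\tilde P(\rho<t\mid V')
\quad\text{a.s.},\qquad t>0.
\]
Thus, if $u$ is drawn uniformly and independently, $\rho_u$ and $\rho$ have
the same conditional law given $V'$. This is \eqref{mixture}. The argument is
symmetric in $V$ and $V'$.
\end{proof}

Our last condition says that $Z$ cannot pass $Z'$ without meeting it.
\begin{itemize}
\item[(A3)] For all $x$ and $y<y'$ there is a joint stopping time $C$ such
that, $\tilde P$-a.s., $Z\le Z'$ on $[0,C)$, and $Z_C=Z'_C$ if $C<\infty$.
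\end{itemize}
In both classes of models, $C$ will be the first meeting time.

\begin{theorem}\label{main}
Assume \textup{(A1)--(A3)}. For $x\in\R$ and $y<y'$ in $\cS$,
\[
E_{x,y}\bigl[e^{-q\tau}g(X_\tau)\bigr]\le v(x,y')
\qquad\text{for every }\tau\in\cK.
\]
In particular, \eqref{pos} implies \eqref{mono}.
\end{theorem}

\begin{proof}
Let $\bar Z$ equal $Z$ up to time $C$ and $Z'$ afterwards. Then
$\bar Z\le Z'$, and we claim that $\bar V=(G,\bar Z)$ has the same law as $V$.

Each side of \eqref{SM} is the expectation of a nonnegative function of
$(\rho,U)$. By Lemma~\ref{tc}(ii) and Proposition~\ref{mix}, the identity
therefore holds for $U=V$ and for $U=V'$ at every \emph{joint} stopping time.
Take the time which equals $C$ on $H$ and $\infty$ elsewhere, where $H$ is
prior to $C$ for $(G,Z,Z')$. As $V_C=V'_C$, we get
\[
\tilde E\bigl[f(V_{C+\cdot});\,H,\,C<\infty\bigr]
=\tilde E\bigl[\hat f(V_C);\,H,\,C<\infty\bigr]
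=\tilde E\bigl[f(V'_{C+\cdot});\,H,\,C<\infty\bigr].
\]
Here $H$ may be any event determined by $C$ and $V_{\cdot\wedge C}$. So
replacing $V_{C+\cdot}$ by $V'_{C+\cdot}$ leaves the law of $V$ unchanged, as
claimed.

Define $\bar\Gamma$ and $\Gamma'$ from $\bar Z$ and $Z'$ by the last
expression in \eqref{clock}, so that $\Gamma'\le\bar\Gamma$. Let
$\tau\in\cK$. By Lemma~\ref{tc}(i), $A_\tau=R(V)$ on the original space, for a
stopping time $R$ on path space. Since $\bar V$ is adapted to $(G,Z,Z')$, the
time $\rho=R(\bar V)$ is a joint stopping time. By the claim,
$(\bar\Gamma_\rho,G_\rho)$ has the law of $(\tau,X_\tau)$ under $P_{x,y}$.
Hence
\begin{equation}\label{adm}
\rho<\infty,\qquad \Gamma'_\rho\le T,\qquad g(G_\rho)\ge0
\qquad\tilde P\text{-a.s.}
\end{equation}
Applying \eqref{mixture} to the indicator that one of these conditions fails,
we see that $\rho_u$ satisfies \eqref{adm} for almost every $u$. Consequently
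\begin{equation}\label{compare}
E_{x,y}\bigl[e^{-q\tau}g(X_\tau)\bigr]
=\tilde E\bigl[e^{-q\bar\Gamma_\rho}g(G_\rho)\bigr]
\le\tilde E\bigl[e^{-q\Gamma'_\rho}g(G_\rho)\bigr]
=\int_0^1\tilde E\bigl[e^{-q\Gamma'_{\rho_u}}g(G_{\rho_u})\bigr]\,du.
\end{equation}
Write $\rho_u=R_u(V')$, and put $\tau_u=\Gamma_{R_u(V)}$ on the original
space. By Lemma~\ref{tc}(i), this is a stopping time of $(X,Y)$. For almost
every $u$, it is $P_{x,y'}$-a.s.\ finite and at most $T$, and the last
integrand in \eqref{compare} equals
$E_{x,y'}[e^{-q\tau_u}g(X_{\tau_u})]\le v(x,y')$.
\end{proof}

\section{The regime-switching case}\label{chain}

Let $\cS$ be finite, and let $Y$ be, under each $P_{x,y}$, a skip-free Markov
chain with transition probabilities $p_t(\cdot,\cdot)$. The integral in (A1)
then diverges automatically.

\begin{theorem}\label{thmchain}
In this setting, assume \textup{(A1)} and \textup{(A2)}. Then \eqref{pos}
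implies \eqref{mono}.
\end{theorem}

\begin{remark}
(i) This contains Theorem 2.5 of \cite{AJO}. That theorem assumes in addition
that $Y$ and $B$ are independent, that the solution in (A2) is strong Markov,
and that the model determines the law of $(X,Y)$.

(ii) The first half of the proof below is a variant of the known fact that a
Brownian motion and a Markov chain in a common filtration are independent; see
\cite{JM}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmchain}]
We first show that $G$ and $Y$ are independent under $P=P_{x,y}$. Let
$H=\{Y_{t_1}=z_1,\dots,Y_{t_n}=z_n\}$ with $0=t_0<t_1<\dots<t_n$, and let $N$
be the martingale with terminal value $I_H$. By the Markov property of
$(X,Y)$,
\[
N_t=I(Y_{t_i}=z_i,\ 1\le i<k)\;p_{t_k-t}(Y_t,z_k)
\prod_{j>k}p_{t_j-t_{j-1}}(z_{j-1},z_j),\qquad t_{k-1}\le t<t_k,
\]
and $N_t=I_H$ for $t\ge t_n$. So $N$ has paths of finite variation. As $X$ is
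continuous, $[N,X]=0$, and $(1+N)X$ is a local martingale. This means that $X$
is a local martingale under the equivalent measure with density
$(1+I_H)/(1+P(H))$. By Lemma~\ref{law}, this change of measure preserves the
law of $G$, which says exactly that $G$ is independent of $H$. Hence $G$ is
independent of $Y$, and so of $Z$.

It follows that $Z$ and $Z'$ are independent under $\tilde P$. Each is a
skip-free Markov chain, because the time-change only multiplies the holding
times at a state $z$ by $z^2$. Their finite jump times have no atoms, so
a.s.\ they never jump together. Moving one at a time between neighboring
states, they cannot change order without meeting. Thus (A3) holds with
$C=\inf\{s:Z_s=Z'_s\}$, and Theorem~\ref{main} applies.
\end{proof}

\section{The diffusion case}\label{diff}

For the second class, continuity of the paths is all we need to know about
$Y$.

\begin{theorem}\label{thmdiff}
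Assume \textup{(A1)} and \textup{(A2)}, and let $Y$ have continuous paths.
Then \eqref{pos} implies \eqref{mono}.
\end{theorem}

\begin{proof}
The processes $Z$ and $Z'$ are continuous. By the intermediate value theorem,
(A3) holds with $C=\inf\{s:Z_s=Z'_s\}$, and Theorem~\ref{main} applies.
\end{proof}

Theorem 3.5 of \cite{AJO} is stated in terms of the system
\begin{equation}\label{system}
dG=a(G)\,dW,\qquad
d\xi=\eta(\xi)\xi^{-1}\,dW^\xi+\theta(\xi)\xi^{-2}\,dt,\qquad
\langle W,W^\xi\rangle_t=\delta t.
\end{equation}
As usual (see \cite{IW}, Chapter IV), having a unique strong solution means
that, for each starting point, a fixed functional of the driving Brownian
motions is a solution and every solution agrees with it.

\begin{corollary}[\cite{AJO}, Theorem 3.5]
Assume \textup{(A1)} and \eqref{vol}. Suppose that, from every point of
$\R\times\cS$, system \eqref{system} has a unique strong solution, defined for
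all times and staying in $\R\times\cS$. Then \eqref{pos} implies \eqref{mono}.
\end{corollary}

\begin{proof}
Since $Y$ is continuous, only (A2) has to be checked. Let $(G,W)$ be a weak
solution of the first equation with $G_0=x$. Adjoin an independent Brownian
motion $W^\perp$, and put $W^\xi=\delta W+\sqrt{1-\delta^2}\,W^\perp$. Fix
$y\in\cS$, and let $(\hat G,\xi)$ be the strong solution from $(x,y)$ driven
by $(W,W^\xi)$. The two equations do not interact, so $(G,\xi)$ is a solution
too. Hence $G=\hat G$, whose law is fixed.
\end{proof}

\begin{remark}\label{extra}
(i) In Theorem~\ref{thmdiff}, the dynamics of $Y$ and its correlation with $B$
may depend on $X$, and no strong solution is required.

(ii) Strict positivity of $Y$ was used only to make $A$ strictly increasing
and to obtain \eqref{clock}. Both remain true, with $0^{-2}=\infty$, if
$\cS\subseteq[0,\infty)$ and $\{t:Y_t=0\}$ is a.s.\ Lebesgue-null.
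Theorem~\ref{thmdiff} therefore holds in that case as well.
\end{remark}

\section{Application to option pricing}\label{option}

Take $a(x)=x$ and $x>0$, so that (A2) holds and $X>0$. If $q$ is the interest
rate, an American option with payoff $g$ is priced by \eqref{value} with the
reward $e^{-q\tau}g(e^{q\tau}X_\tau)$. When $g$ is bounded, nonnegative and
decreasing on $(0,\infty)$, the function $e^{-qt}g(e^{qt}x)$ is nonnegative
and decreases in $t$. Nothing more about the reward is needed in
\eqref{compare}. So the price increases with $y$ in the settings of Theorems
\ref{thmchain} and \ref{thmdiff}; compare \cite{AJO}, Corollary 5.1.

\emph{The Heston model} is given by
\[
dX=XY\,dB,\qquad d(Y^2)=2\eta Y\,dB^Y+\kappa(\lambda-Y^2)\,dt,\qquad Y\ge0,
\]
with constants $\eta,\kappa,\lambda>0$. It defines a continuous strong Markov
process. For $t>0$, the variable $Y_t^2$ has a scaled noncentral chi-squared
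density, so $Y$ spends no time at zero. On the event
$\{\int_0^\infty Y_t^2\,dt<\infty\}$, the martingale part of $Y^2$ converges.
The equation then gives $Y_t^2=\kappa\lambda t+O(1)$, which is not integrable,
so this event is null.

By Remark~\ref{extra}(ii), the price increases with $y$ for all values of the
parameters. The Feller condition $\kappa\lambda\ge2\eta^2$ imposed in
\cite{AJO} is thus unnecessary. For a class of convex payoffs including the
put, it had already been removed in \cite{LT}.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{tc}]
(i) The event $\{\Gamma_s<t\}=\{A_t>s\}$ belongs to $\cF^{X,Y}_t$. On this
event, each $V_r$ with $r\le s$ equals the $\cF^{X,Y}_t$-measurable variable
$(X,Y)_{\Gamma_r\wedge t}$. So $H\cap\{\Gamma_s<t\}\in\cF^{X,Y}_t$ for every
$H\in\cF^V_s$. For a stopping time $\rho$ of $V$, this gives
\[
\{\Gamma_\rho<t\}=\bigcup_{s\in\Q_+}\{\rho<s\}\cap\{\Gamma_s<t\}
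\in\cF^{X,Y}_t.
\]
By \eqref{clock}, $\Gamma$ is adapted to $V$, and $(X,Y)=V\circ A$. The other
assertion therefore follows by exchanging the roles of the two processes.

(ii) Write $V=\Phi(X,Y)$, where $\Phi$ is the time-change map on paths. Since
$A$ is an integral of a function of the current state, we have
$V_{\rho+\cdot}=\Phi\bigl((X,Y)_{\Gamma_\rho+\cdot}\bigr)$ on
$\{\rho<\infty\}=\{\Gamma_\rho<\infty\}$. So \eqref{SM} for $V$, $\rho$ and
$f$ is just \eqref{SM} for $(X,Y)$, $\Gamma_\rho$ and $f\circ\Phi$.
\end{proof}

\end{document}
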